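\documentclass{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{thm-restate}

\newcommand{\ep}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A PTAS for Bounded-Capacity Vehicle Routing\\ in Planar Graphs, Without Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\sc Capacitated Vehicle Routing}, clients in a graph must be served by tours from a depot, with at most $Q$ clients per tour and with minimum total length. Becker, Klein, and Schild proved that, for fixed $Q$, the problem has a polynomial-time approximation scheme (PTAS) in planar graphs. Their proof and the later ones embed the input into a graph of small treewidth and then run a dynamic program. We give a short, self-contained proof that does neither. Shortest-path separators divide the clients into groups of constant size that interact through far fewer portals than there are groups. A basic solution of the resulting linear program is therefore integral on almost every group.
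\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of {\sc Capacitated Vehicle Routing} consists of an undirected graph $G$ with nonnegative edge-lengths, a \emph{depot} vertex $r$, a set $S$ of \emph{client} vertices, and a \emph{capacity} $Q$. A solution is a collection of closed walks through $r$, called \emph{tours}. Every client is assigned to one tour that passes through it, and no tour receives more than $Q$ clients. The \emph{cost} of a solution, which is to be minimized, is the sum of the lengths of its tours.

Becker, Klein, and Schild~\cite{BKS19} gave a PTAS for the case in which $G$ is planar and $Q$ is fixed. Their strategy is to replace $G$ by a graph of bounded treewidth with nearly the same distances, and to solve the new instance by dynamic programming. Most of the difficulty lies in constructing that graph, for which they invoke a theorem of Fox-Epstein, Klein, and Schild~\cite{FKS19}.

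In this paper we show that no such construction is needed. We use one fact about planar graphs: three paths of a shortest-path tree form a balanced separator. We use one fact about linear programs: an optimal solution with no more nonzero variables than there are equations can be found in polynomial time. The rest is counting and the triangle inequality.

\subsection{Related Work}\label{sec:related}

\subsubsection*{Capacitated Vehicle Routing}

Haimovich and Rinnooy Kan~\cite{HR85} gave a PTAS for fixed $Q$ in the Euclidean plane. They also introduced the lower bound
\begin{equation}\label{eq:lb}
\OPT\ \ge\ \frac{2}{Q}\sum_{v\in S} d(r,v),
\end{equation}
which holds because a tour is at least twice as long as the distance from $r$ to any one of its clients. Larger Euclidean capacities were treated in~\cite{AKTT97,ACL10,Sitters25}, and Friggstad et al.~\cite{FGMRS26} have recently announced a PTAS for the Euclidean problem. (We have not seen the full text of~\cite{FGMRS26} and make no comparison with its methods.)

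For planar graphs and fixed $Q$, a quasi-polynomial-time scheme of Becker, Klein, and Saulpic~\cite{BKS17} preceded the PTAS of~\cite{BKS19}. Cohen-Addad, Filtser, Klein, and Le~\cite{CFKL20} made the PTAS \emph{efficient}, meaning that the degree of the polynomial does not depend on $\ep$. Filtser and Le~\cite{FL22} obtained almost-linear running time, as well as an efficient PTAS for minor-free graphs.

\subsubsection*{Metric embeddings}

The planar PTASs that we know of follow one of two routes. The first embeds a planar graph of diameter $D$, with additive error $\ep D$, into a graph whose treewidth depends only on $\ep$. It then applies a dynamic program from~\cite{BKS18} or~\cite{CFKL20}. The embedding is due to~\cite{FKS19}. Chang et al.~\cite{CCLMST23} simplified it, and their construction passes through gridtree hierarchies, shortcut partitions, and forest covers.

The second route, that of Filtser and Le~\cite{FL22}, is the closest to ours, since it also starts from recursive shortest-path separators. These give treewidth $O(\ep^{-1}\log n)$ directly~\cite{EKM14}, which is too large for the known dynamic programs. Filtser and Le lower it to $O(\ep^{-1}(\log\log n)^2)$ by building a low-hop, low-treewidth emulator of the recursion tree. They then call the approximate dynamic program of~\cite{CFKL20}, which takes time $(\log n)^{O(\tau)}n^{O(1)}$ at treewidth $\tau$ for fixed $Q$ and $\ep$. Le's recent embedding with treewidth $O(\ep^{-1}\log n)$ and expected distortion $1+\ep$~\cite{Le26}, combined with that dynamic program, gives only quasi-polynomial time.

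\subsubsection*{Techniques we borrow}

The separator is that of Lipton and Tarjan~\cite{LT79}, in the form used by Thorup~\cite{Thorup04}. Placing portals along its paths is standard~\cite{Thorup04,EKM14,BKS17}, and we count the pieces of the recursion as one does for $r$-divisions~\cite{Fred87}. Splitting the clients into bands by distance from the depot is an instance of Baker's shifting technique~\cite{Baker94}; it was used for vehicle routing in~\cite{ACL10,BKS19,Sitters25}. Choosing a range of ``medium'' sizes that can be neglected is familiar from packing problems, for example~\cite{BCKS06}. Our rounding is the argument behind the Shapley--Folkman lemma~\cite{Starr69}. Sitters~\cite{Sitters25} rounds an extreme point of a different linear program to assign path segments, computed by dynamic programming, to Euclidean tours.

What we believe to be new is the use of a gap between two levels of the separator recursion to make a single linear program almost integral.

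\subsection{Main Contributions}\label{sec:contributions}

We give a new proof of the main theorem of~\cite{BKS19}.

\begin{theorem}\label{thm:main}
Fix a capacity $Q$ and a number $\ep>0$. There is a deterministic polynomial-time algorithm that finds, for every planar instance of {\sc Capacitated Vehicle Routing} with capacity $Q$, a solution of cost at most $(1+\ep)\OPT$.
\end{theorem}

A small addition (Section~\ref{sec:efficient}) makes the scheme efficient, which recovers the planar result of~\cite{CFKL20}. We neither use nor reprove the embedding theorem of~\cite{BKS19}. Its place is taken by the following decomposition, in which $d$ denotes distance in $G$.

\begin{restatable}{theorem}{decompthm}\label{thm:decomp}
Let $t,L,M\ge 2$ be integers, let $G$ be a connected planar graph with root $r$, and let $B$ be a set of $N\ge1$ vertices at distance less than $L$ from $r$. In polynomial time one can compute, for each $k\in\{1,M,\dots,M^{t-1}\}$, a partition $\cA_k$ of $B$ into \emph{groups} of size at most $k$ and a set $P_k$ of vertices, called \emph{portals}, with the following properties.
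\begin{enumerate}[label=(\alph*)]
\item $|P_k|\le 12Lt\cdot N/(Mk)$, and every portal is at distance less than $2L$ from $r$.
\item Every pair $u,v\in B$ is good for all but at most one value of $k$. Here the pair is \emph{good} for $k$ if $u$ and $v$ lie in the same group of $\cA_k$, or if some $p\in P_k$ satisfies $d(u,p)+d(p,v)\le d(u,v)+2/t$.
\end{enumerate}
\end{restatable}

How does this lead to an algorithm? By (b), for some $k$ there is a near-optimal solution that moves from one group to another only through a portal or the depot. Cutting its tours at these vertices leaves fragments, each serving clients of a single group. A group has constant size, so we can list all ways of serving it by fragments. The choices made for different groups are linked only by conservation constraints: as many vehicles must leave a portal with a given load as arrive there with that load. We write this down as a linear program.

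Why can the linear program be rounded? In a basic solution, the number of fractional groups is at most the number of conservation constraints, which is at most $(Q+1)|P_k|$. By (a), these groups contain only $O(QLt\cdot N/M)$ clients in total. We are free to take $M$ as large a constant as we like, so the damage done by rounding them is negligible.

\subsection{Outline}

Section~\ref{sec:prelims} fixes notation and states the two standard tools. Section~\ref{sec:decomp} proves Theorem~\ref{thm:decomp}, and Section~\ref{sec:ptas} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basics}

Throughout, $G=(V,E)$ is a simple connected planar graph with $n$ vertices and nonnegative rational edge-lengths. We write $w(v)=d(r,v)$ and $w(B)=\sum_{v\in B}w(v)$. Fix a shortest-path tree $T$ rooted at $r$. A \emph{root path} is a path of $T$ that starts at $r$. Two vertices $y,z$ of the same root path satisfy $d(y,z)=|w(y)-w(z)|$.

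The following lemma is classical. We include its proof for completeness.

\begin{lemma}[\cite{LT79,Thorup04}]\label{lem:sep}
For any $C\subseteq V$, one can find in polynomial time three root paths, with vertex set $X$, such that each component of $G-X$ contains at most $|C|/2$ vertices of $C$.
\end{lemma}

\begin{proof}
Assume $n\ge3$, and add edges to make $G$ a plane triangulation, keeping $T$ unchanged. This can only merge components of $G-X$. The edges outside $T$ form a spanning tree $T^*$ of the dual graph. Each such edge $e$ closes a cycle $Z_e$ with $T$, and the faces on the two sides of $Z_e$ form the two components of $T^*-e$. In $T^*$, direct $e$ toward the side that strictly contains more vertices of $C$, breaking ties arbitrarily. Some face $f$ has no outgoing edge. Take the root paths to its three corners.

Let $Y$ be a component of $G-X$, and let $f'$ be a face incident to a vertex of $Y$. Then $f'\neq f$. Let $e$ be the first edge of the path from $f$ to $f'$ in $T^*$. Both ends of $e$ are corners of $f$, so all vertices of $Z_e$ are in $X$. Hence $Y$ lies strictly on the side of $Z_e$ containing $f'$. Since $e$ points away from that side, $|Y\cap C|\le|C|/2$.
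\end{proof}

We also use the following textbook fact (see, e.g.,~\cite{Schrijver86}). If a rational linear program $\min\{c^\top x: Ax=a,\ x\ge0\}$ with $s$ equations has an optimal solution, then one can find in polynomial time a \emph{basic} optimal solution, and this solution has at most $s$ nonzero coordinates.

\subsection{Problem Statement}

We may assume that $Q$ is a positive integer and that $\ep<1$. Clients at distance zero from $r$ can be served for free, so we assume $w(v)>0$ for all $v\in S$. For $B\subseteq S$, let $\OPT(B)$ be the minimum cost of serving only the clients in $B$. Thus $\OPT=\OPT(S)$.

We describe a tour by the sequence $r,v_1,\dots,v_\ell,r$, where $v_1,\dots,v_\ell$ are the clients assigned to it and consecutive vertices are joined by shortest paths. The tour \emph{visits} these clients, and the pairs $(v_i,v_{i+1})$ are its \emph{legs}. In a solution, each client begins at most one leg and ends at most one leg. To \emph{reroute} a leg $(u,v)$ through a vertex $p$ is to replace it by $u,p,v$. By the triangle inequality, rerouting through the depot adds
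\begin{equation}\label{eq:reroute}
w(u)+w(v)-d(u,v)\ \le\ 2\min\{w(u),w(v)\}
\end{equation}
to the cost.

\section{Decomposition}\label{sec:decomp}

This section is devoted to Theorem~\ref{thm:decomp}, repeated here.

\decompthm*

We first describe one step of the recursion.

\begin{lemma}\label{lem:split}
Let $C\subseteq B$ with $|C|\ge2$. One can find a partition of $C$ into parts of size at most $|C|/2$, and a set $P(C)$ of at most $6Lt$ vertices at distance less than $2L$ from $r$, such that for any $u,v$ in different parts, some $p\in P(C)$ satisfies $d(u,p)+d(p,v)\le d(u,v)+2/t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep} to $C$. The parts are the nonempty intersections of $C$ with the components of $G-X$, together with a singleton for each vertex of $C\cap X$. For each of the three root paths and each $i\in\{0,\dots,2Lt-1\}$, put into $P(C)$ one vertex $p$ of the path with $i/t\le w(p)<(i+1)/t$, if there is one.

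If $u$ and $v$ are in different parts, then a shortest $u$-to-$v$ path contains a vertex $z\in X$. We have
\[
2w(z)\le w(u)+d(u,z)+d(z,v)+w(v)=w(u)+d(u,v)+w(v)\le 2w(u)+2w(v)<4L.
\]
So $w(z)<2L$, and a root path through $z$ contains some $p\in P(C)$ with $d(z,p)<1/t$. This $p$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Apply Lemma~\ref{lem:split} to $B$ and then recursively to the parts, until only singletons remain. Every application uses the same graph $G$ and the same tree $T$. Call the sets that arise, including $B$, \emph{clusters}. There are fewer than $2N$ of them. Any two are either disjoint or nested, and in the latter case their sizes differ by a factor of at least two. Define
\[
\cA_k=\{\text{maximal clusters of size at most }k\},
\qquad
P_k=\bigcup_{\text{clusters $C$ with }|C|>Mk}P(C).
\]

For each $i\ge0$, the clusters with size in $(2^iMk,\,2^{i+1}Mk]$ are pairwise disjoint, so there are at most $N/(2^iMk)$ of them. Summing over $i$, at most $2N/(Mk)$ clusters contribute to $P_k$. This proves (a).

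For (b), let $u\neq v$, and let $C$ be the smallest cluster containing both. If $|C|\le k$, then $u$ and $v$ are in the same group. If $|C|>Mk$, then $P(C)\subseteq P_k$, and Lemma~\ref{lem:split} supplies the portal, because $u$ and $v$ are in different parts of $C$. The remaining case, $k<|C|\le Mk$, occurs for at most one power $k$ of $M$.
\end{proof}

\section{PTAS for Capacitated Vehicle Routing}\label{sec:ptas}

We use the constants
\[
t=\lceil 5Q/\ep\rceil,\qquad L=2^t,\qquad M=96(Q+1)L^2t^2 .
\]
A \emph{band} is a nonempty set $B$ of clients such that, for some $\rho>0$, every $v\in B$ satisfies $\rho\le w(v)<L\rho$. We first solve the problem on one band, and then reduce the general case to that one.

\subsection{Algorithm for one band}\label{sec:band}

\begin{theorem}\label{thm:band}
Given a band $B$, one can find in polynomial time a solution for $B$ of cost at most $\OPT(B)+5w(B)/t$.
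\end{theorem}

Scale the lengths so that $\rho=1$. Then $N=|B|\le w(B)$. Apply Theorem~\ref{thm:decomp} to $B$. For each of the $t$ values of $k$, we set up a linear program as follows.

A \emph{fragment} is a sequence $p,v_1,\dots,v_\ell,p'$ together with an integer $q$, where
\begin{itemize}
\item $p,p'\in P_k\cup\{r\}$,
\item $v_1,\dots,v_\ell$ are distinct clients of a single group, with $\ell\geq 1$, and
\item $0\le q\le Q-\ell$.
\end{itemize}
The number $q$ stands for the number of clients the vehicle has already visited. The fragment \emph{starts} at the pair $(p,q)$, \emph{ends} at the pair $(p',q+\ell)$, and \emph{visits} $v_1,\dots,v_\ell$. Its length is $d(p,v_1)+d(v_1,v_2)+\dots+d(v_\ell,p')$.

Call the pairs in $(P_k\setminus\{r\})\times\{0,\dots,Q\}$ \emph{junctions}, and let $m\le(Q+1)|P_k|$ be their number. For a set $F$ of fragments, let $\len(F)$ be its total length. Its \emph{imbalance} $b(F)\in\mathbb Z^m$ records, for each junction, the number of fragments of $F$ that start there minus the number that end there.

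A \emph{configuration} for a group $A$ is a set of fragments that together visit each client of $A$ exactly once, and visit no other client. Let $\cF(A)$ be the set of configurations for $A$. A configuration $F$ has at most $k$ fragments, so $\|b(F)\|_1\le 2k$. The linear program has a variable $x_F\ge0$ for each configuration $F$ of each group:
\begin{align}
\text{minimize}\quad & \sum_F x_F\,\len(F)\notag\\
\text{subject to}\quad & \sum_{F\in\cF(A)}x_F=1\qquad\text{for each }A\in\cA_k,\label{eq:choose}\\
& \sum_F x_F\,b(F)=0.\label{eq:balance}
\end{align}
Let $\LP_k$ denote its optimal value.

For each $k$, the algorithm finds a basic optimal solution and rounds it as in Lemma~\ref{lem:round} below. It returns the cheapest of the $t$ results. The next three lemmas prove Theorem~\ref{thm:band}.

\begin{lemma}\label{lem:value}
The linear program is feasible for every $k$, and $\LP_k\le\OPT(B)+4w(B)/t$ for some $k$.
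\end{lemma}

\begin{proof}
Fix an optimal solution for $B$. Given $k$, reroute each leg whose ends lie in different groups. If the leg is good for $k$, reroute it through the portal given by Theorem~\ref{thm:decomp}(b), and otherwise reroute it through $r$. Cut the tours at the inserted vertices, and label each piece with the number $q$ of clients that its tour visited before it.

The pieces are fragments, and those that visit a group $A$ form a configuration for $A$. Each tour begins and finishes at $r$, and each of its other fragment ends is shared by two consecutive fragments, one ending and one starting at the same pair. So the total imbalance is zero. Setting $x_F=1$ for these configurations, and $x_F=0$ for all others, gives a feasible solution. Its value is $\OPT(B)$ plus the cost of rerouting.

For every $k$, the good legs add at most $2N/t\le2w(B)/t$. A leg $(u,v)$ fails to be good for at most one $k$, and then it adds at most $2w(u)$ by~\eqref{eq:reroute}. Summed over all legs and all $t$ values of $k$, these additions are at most $2w(B)$. So for some $k$ they are at most $2w(B)/t$.
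\end{proof}

\begin{lemma}\label{lem:round}
For every $k$, a basic optimal solution $x$ can be turned in polynomial time into a solution for $B$ of cost at most $\LP_k+w(B)/t$.
\end{lemma}

\begin{proof}
There are $|\cA_k|+m$ equations, so at most $|\cA_k|+m$ variables are nonzero. By~\eqref{eq:choose}, every group has at least one nonzero variable. Hence at most $m$ groups have more than one.

For each group $A$, let $F_A$ be a shortest configuration $F\in\cF(A)$ with $x_F>0$. Let $F^*=\bigcup_A F_A$. Then $F^*$ visits each client of $B$ exactly once, and $\len(F^*)\le\LP_k$. By~\eqref{eq:choose} and~\eqref{eq:balance},
\[
b(F^*)=\sum_{A\in\cA_k}\ \sum_{F\in\cF(A)}x_F\,\bigl(b(F_A)-b(F)\bigr).
\]
The inner sum vanishes for a group with only one nonzero variable, and it has $\ell_1$-norm at most $4k$ for any other group. Therefore $\|b(F^*)\|_1\le4km$.

At each junction, match as many as possible of the fragments of $F^*$ that end there to fragments that start there. This links the fragments into chains. Along a chain, the second coordinate grows by one for each client visited and stays within $\{0,\dots,Q\}$. So no chain is cyclic, and each visits at most $Q$ clients. Each end of a chain is either at $r$ or is one of the $\|b(F^*)\|_1$ unmatched fragment ends at junctions. Join each unmatched end to $r$ by a shortest path, which has length less than $2L$. The chains are now tours and form a solution for $B$. By Theorem~\ref{thm:decomp}(a), the added length is at most
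\[
2L\cdot4km\ \le\ 8Lk\,(Q+1)\cdot\frac{12LtN}{Mk}\ =\ \frac Nt\ \le\ \frac{w(B)}t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
For fixed $Q$ and $\ep$, the algorithm takes polynomial time.
\end{lemma}

\begin{proof}
A configuration is determined by giving, for each of its at most $k$ clients, the label $q$ of the client's fragment and the two vertices next to the client in that fragment, each marked as a visited client or as an end. So a group has at most $(4Qn^2)^k$ configurations. Since $k\le M^{t-1}$ is bounded by a constant, each linear program can be written down and solved in polynomial time.
\end{proof}

\subsection{Reduction to bands}\label{sec:reduction}

For $a\in\{0,\dots,t-1\}$, let $\cB_a$ be the partition of $S$ into the nonempty sets of the form
\[
\{v\in S:\ 2^{a+it}\le w(v)<2^{a+(i+1)t}\},\qquad i\in\mathbb Z.
\]
Each of these sets is a band.

\begin{lemma}\label{lem:bands}
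For some $a$, $\ \sum_{B\in\cB_a}\OPT(B)\le\OPT+4w(S)/t$.
\end{lemma}

\begin{proof}
Fix an optimal solution. Given $a$, reroute through $r$ each leg whose ends are in different bands of $\cB_a$. This splits the tours into tours that each serve a single band.

Consider a leg with ends $u$ and $v$, named so that $w(u)\le w(v)$. Let $h$ be the number of integers $j$ with $w(u)<2^j\le w(v)$. The leg is rerouted only when one of these integers is congruent to $a$ modulo $t$, so it is rerouted for at most $h$ values of $a$. If $h\ge1$, then $w(v)\ge2^{h-1}w(u)\ge h\,w(u)$. By~\eqref{eq:reroute}, the cost added by this leg, summed over all $a$, is at most $2h\,w(u)\le2w(v)$.

Each client belongs to at most two legs, so the total over all legs and all $t$ values of $a$ is at most $4w(S)$. The lemma follows by averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $a$, apply Theorem~\ref{thm:band} to every band of $\cB_a$ and take the union of the solutions. Return the cheapest of these $t$ unions. This takes at most $tn$ applications of Theorem~\ref{thm:band}. By Lemma~\ref{lem:bands} and~\eqref{eq:lb}, the cost is at most
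\[
\OPT+\frac{4w(S)}t+\frac{5w(S)}t\ \le\ \Bigl(1+\frac{9Q}{2t}\Bigr)\OPT\ \le\ (1+\ep)\OPT.\qedhere
\]
\end{proof}

\subsection{Making the scheme efficient}\label{sec:efficient}

The exponent of the running time depends on $Q$ and $\ep$ only because we let every group use every portal. This is easily avoided. For a group $A\in\cA_k$, let $R(A)$ consist of $r$ and the sets $P(C)$ for all clusters $C\supseteq A$ with $|C|>Mk$. Nested clusters differ in size by a factor of at least two, so $|R(A)|\le1+6Lt\log_2n$. Keep only those configurations for $A$ whose fragments have both ends in $R(A)$.

Lemma~\ref{lem:round} is unaffected. In Lemma~\ref{lem:value}, consider a leg between different groups, and let $C$ be the smallest cluster containing its ends. Reroute the leg through the portal from $P(C)$ if $|C|>Mk$, and through $r$ if $k<|C|\le Mk$. The cost analysis is the same. Since $C$ contains the groups of both ends, only configurations that we kept are used.

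Counting as in Lemma~\ref{lem:time}, and using $(\ln n)^{2k}\le(2k)!\,n$, a group now has at most
\[
\bigl(Q\,(k+1+6Lt\log_2n)^2\bigr)^k\ \le\ (QkLt)^{O(k)}\,n
\]
configurations. As $k\le M^t=2^{O(t^2)}$, the running time is $2^{2^{O(Q^2/\ep^2)}}$ times a fixed polynomial in the size of the input.

\section{Conclusion}\label{sec:conclusion}

We have obtained a PTAS for bounded-capacity vehicle routing in planar graphs from a separator recursion, two averaging arguments, and a count of the nonzero variables in a basic solution. Planarity enters only through Lemma~\ref{lem:sep}. The proof also covers indivisible integer demands between $1$ and $Q$: one lets the second coordinate count the demand served rather than the clients visited.

The gain is in simplicity rather than speed. The algorithm of~\cite{FL22} has a better dependence on $n$, and our dependence on $Q/\ep$ is doubly exponential. We do not know whether the method can give a singly exponential dependence, or whether it can handle unbounded capacity.

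\begin{thebibliography}{99}
\small

\bibitem{ACL10} A.~Adamaszek, A.~Czumaj, and A.~Lingas. PTAS for $k$-tour cover problem on the plane for moderately large values of $k$. \emph{Int. J. Found. Comput. Sci.}, 21(6), 2010.

\bibitem{AKTT97} T.~Asano, N.~Katoh, H.~Tamaki, and T.~Tokuyama. Covering points in the plane by $k$-tours: towards a polynomial time approximation scheme for general $k$. In \emph{STOC}, 1997.

\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.

\bibitem{BCKS06} N.~Bansal, J.~R. Correa, C.~Kenyon, and M.~Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. \emph{Math. Oper. Res.}, 31(1), 2006.

\bibitem{BKS17} A.~Becker, P.~N. Klein, and D.~Saulpic. A quasi-polynomial-time approximation scheme for vehicle routing on planar and bounded-genus graphs. In \emph{ESA}, 2017.

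\bibitem{BKS18} A.~Becker, P.~N. Klein, and D.~Saulpic. Polynomial-time approximation schemes for $k$-center, $k$-median, and capacitated vehicle routing in bounded highway dimension. In \emph{ESA}, 2018.

\bibitem{BKS19} A.~Becker, P.~N. Klein, and A.~Schild. A PTAS for bounded-capacity vehicle routing in planar graphs. In \emph{WADS}, 2019. arXiv:1901.07032.

\bibitem{CCLMST23} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Covering planar metrics (and beyond): $O(1)$ trees suffice. In \emph{FOCS}, 2023. arXiv:2306.06215.

\bibitem{CFKL20} V.~Cohen-Addad, A.~Filtser, P.~N. Klein, and H.~Le. On light spanners, low-treewidth embeddings and efficient traversing in minor-free graphs. In \emph{FOCS}, 2020. arXiv:2009.05039.

\bibitem{EKM14} D.~Eisenstat, P.~N. Klein, and C.~Mathieu. Approximating $k$-center in planar graphs. In \emph{SODA}, 2014.

\bibitem{FL22} A.~Filtser and H.~Le. Low treewidth embeddings of planar and minor-free metrics. In \emph{FOCS}, 2022. arXiv:2203.15627.

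\bibitem{FKS19} E.~Fox-Epstein, P.~N. Klein, and A.~Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. In \emph{SODA}, 2019.

\bibitem{Fred87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16(6), 1987.

\bibitem{FGMRS26} Z.~Friggstad, F.~Grandoni, R.~Mousavi, K.~Ren, and M.~R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.

\bibitem{HR85} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.}, 10(4), 1985.

\bibitem{Le26} H.~Le. Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$. arXiv:2611.31072, 2026.

\bibitem{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

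\bibitem{Schrijver86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Sitters25} R.~Sitters. An $n^{O(\log\log n)}$ time approximation scheme for capacitated VRP in the Euclidean plane. arXiv:2507.15549, 2025.

\bibitem{Starr69} R.~M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica}, 37(1), 1969.

\bibitem{Thorup04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51(6), 2004.

\end{thebibliography}

\end{document}
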